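\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\roman*)$}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
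\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{Universal ascent of \emph{F}-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which flat local homomorphisms out of an $F$-injective ring preserve $F$-injectivity after every base change. They are those whose closed fiber is geometrically $F$-injective and has local cohomology that lifts to all infinitesimal neighborhoods of the fiber. In particular, the Cohen--Macaulay hypothesis in the ascent theorem of Datta and Murayama can be weakened to $F$-fullness. We also show, in every prime characteristic, that ascent can fail over a discrete valuation ring even if all fibers are geometrically normal and geometrically $F$-injective. Our examples have the least possible dimension, and they include a three-dimensional counterexample to the deformation of $F$-injectivity.
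\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\varphi\colon (R,\fm,k)\to(S,\fn,l)$ be a flat local homomorphism of Noetherian local rings of prime characteristic $p$, with closed fiber $B=S/\fm S$. Assume that $R$ is $F$-injective, that is, that Frobenius acts injectively on every $H^i_\fm(R)$. There are three natural forms of the ascent problem.
\begin{enumerate}[label=(\Roman*)]
\item (Ascent) If $B$ is geometrically $F$-injective over $k$, is $S$ $F$-injective?
\item (Ascent for $F$-injective homomorphisms) If all fibers of $\varphi$ are geometrically $F$-injective, is $S$ $F$-injective?
\item (Universal ascent) For which $\varphi$ does $F$-injectivity ascend along $\varphi$ and along all of its base changes?
\end{enumerate}
For $R=\FF_p[s]_{(s)}$, question (I) is the deformation problem that goes back to Fedder \cite{Fed83}. The answer to (I) is known to be positive in the following cases.
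\begin{center}\small
\begin{tabular}{ccc}
\toprule
$R$ & $B$ & Reference\\
\midrule
Cohen--Macaulay & Cohen--Macaulay & \cite[Cor.\ 5.7]{Has01}, \cite[Thm.\ 4.3]{Ene09}\\
arbitrary & Cohen--Macaulay & \cite[Thm.\ A]{DM24}\\
discrete valuation ring & $F$-split & \cite[Cor.\ 4.13]{HMS14}\\
regular & $F$-full & \cite{MQ18}\\
\bottomrule
\end{tabular}
\end{center}
On the other hand, Schwede and Simpson \cite{SS26} recently showed that $F$-injectivity does not deform, so (I) has a negative answer when $p=2$. Their example has dimension four and an imperfect residue field, and it is a cone over a non-normal scheme.

\medskip
In this paper we answer (III), and we answer (I) and (II) negatively in every characteristic. We say that $\varphi$ is \textsl{fiber-full} if the maps
\[
H^i_\fn(S/\fm^rS)\longrightarrow H^i_\fn(B)
\]
are surjective for all $i$ and all $r\ge1$. The name follows the graded theory in \cite{CR21}. Over a discrete valuation ring, the condition says that the uniformizer is a surjective element in the sense of \cite{HMS14}. A \textsl{base change} of $\varphi$ is a homomorphism $R'\to(S\otimes_RR')_\fq$, where $R\to(R',\fm')$ is a local homomorphism essentially of finite type and $\fq$ is a prime lying over both $\fn$ and $\fm'$.

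\begin{mainthm}{A}\label{thm:A}
Let $\varphi\colon(R,\fm,k)\to(S,\fn)$ be a flat local homomorphism of Noetherian local rings of characteristic $p$, where $R$ is $F$-injective. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is fiber-full, and $S/\fm S$ is geometrically $F$-injective over $k$.
\item For every base change $R'\to S'$ of $\varphi$ with $R'$ $F$-injective, $S'$ is $F$-injective.
\item The assertion in $(ii)$ holds whenever $\dim R'\le1$.
\end{enumerate}
In particular, $(i)$ implies that $S$ is $F$-injective.
\end{mainthm}

\noindent No $F$-finiteness or excellence is assumed. When $R$ is a discrete valuation ring, the last sentence is due to Horiuchi, Miller, and Shimomoto \cite{HMS14}. When $B$ is Cohen--Macaulay, it is the main theorem of Datta and Murayama \cite[Thm.\ A]{DM24}. Like them, we factor Frobenius through the relative Frobenius. Their proof then uses a system of parameters on $B$ and Frobenius closure, which we replace by a splitting of the \v{C}ech complex of $S$.

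The implication $(iii)\Rightarrow(i)$ shows that the hypothesis is optimal. Over an $F$-injective base, every sufficient condition for ascent that is stable under base change implies $(i)$.

\medskip
Theorem \ref{thm:A} yields criteria that involve only the closed fiber.

\begin{mainthm}{B}\label{thm:B}
Let $\varphi\colon(R,\fm,k)\to(S,\fn,l)$ be a flat local homomorphism of Noetherian local rings of characteristic $p$. Suppose that $R$ is $F$-injective and that $B=S/\fm S$ is geometrically $F$-injective over $k$. Then $S$ is $F$-injective in each of the following cases.
\begin{enumerate}
\item $B$ is $F$-full. This holds if $B$ is Cohen--Macaulay or $F$-pure.
\item $\dim B\le 1$, or $\dim B\le2$ and $[l:k]<\infty$.
\item $\widehat B$ is normal, and either $\dim B\le2$, or $\dim B\le3$ and $[l:k]<\infty$.
\end{enumerate}
\end{mainthm}

\noindent Case $(i)$ contains every row of the table above. It also extends the openness theorem \cite[Thm.\ B]{DM24}; see Corollary \ref{cor:open}. For the deformation problem, the last case of $(iii)$ is \cite[Cor.\ 4.8]{HMS14}.

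\medskip
Finally, all four dimension bounds in Theorem \ref{thm:B} are sharp for every $p$, even under the stronger hypothesis in (II).

\begin{mainthm}{C}\label{thm:C}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $R=k[s]_{(s)}$. There are flat local homomorphisms $R\to S$, essentially of finite type, such that both fibers are geometrically $F$-injective, $S$ is a domain that is not $F$-injective, and any prescribed one of the following holds.
\begin{enumerate}
\item $\dim S=3$.
\item $\dim S=4$, and $S$ has residue field $k$.
\item $\dim S=4$, and both fibers are geometrically normal.
\item $\dim S=5$, both fibers are geometrically normal, and $S$ has residue field $k$.
\end{enumerate}
\end{mainthm}

\noindent Thus in each characteristic, the least dimension in which $F$-injectivity fails to deform is three, and it is four if the residue field is required to be perfect. (For the lower bounds, apply Theorem \ref{thm:B} to the completion, using a coefficient field in the second case.) The rings in $(i)$ and $(ii)$ are localizations of
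\[
\left\{f\in k[w,\lambda,x,y]\ \middle|\
\begin{aligned}
f(w,\lambda,z,0)&=f(w,\lambda+w^2,0,z),\\
f(w,\lambda,0,0)&\in k[w^p-w,\ \lambda^p-w^{2p-2}\lambda]
\end{aligned}\right\},
\]
with $s=w^p-w$.

Two ingredients of these examples appear for $p=2$ in \cite{SS26}: an Artin--Schreier extension that degenerates to an inseparable one, and a gluing twisted by its automorphism. We lower the dimension by performing the gluing over the extension itself, after adding \'etale branches that keep the closed fiber $F$-injective. For the normal examples we use an Artin--Schreier cover of an ordinary elliptic curve, and a free quotient in place of the gluing. Imperfect fields were used earlier to separate $F$-injectivity from stronger conditions in \cite{EH08,Ene09,DPS26}.

\subsection*{Notation}
Rings are commutative of prime characteristic $p$, and local rings are Noetherian. We write $F_*R$ for $R$ regarded as an $R$-algebra via Frobenius. A \textsl{Frobenius action} on a module $M$ is an additive map $F\colon M\to M$ such that $F(am)=a^pF(m)$. It induces Frobenius actions on the local cohomology of $M$, compatibly with long exact sequences. For an ideal $I$ and an element $a$, we will use the Frobenius-compatible exact sequences
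\begin{equation}\label{eq:onemore}
0\longrightarrow H^1_{(a)}\bigl(H^{i}_I(M)\bigr)\longrightarrow H^{i+1}_{I+(a)}(M)\longrightarrow H^0_{(a)}\bigl(H^{i+1}_I(M)\bigr)\longrightarrow0.
\end{equation}

\section{Definitions and preliminaries}

We first recall what we need about Frobenius actions. We then express fiber-fullness in terms of complexes of flat modules.

\subsection{\emph{F}-injective and \emph{F}-full rings}

\begin{definition}[\cite{Fed83,MQ18}]
A local ring $(B,\fn)$ is \textsl{$F$-injective} if $F$ is injective on every $H^i_\fn(B)$. It is \textsl{$F$-full} if every $H^i_\fn(B)$ is generated as a $B$-module by the image of $F$. A Noetherian ring has either property if all of its local rings do. A Noetherian algebra $B$ over a field $k$ is \textsl{geometrically $F$-injective} if $B\otimes_kk'$ is $F$-injective for all finite purely inseparable extensions $k'/k$.
\end{definition}

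For local rings, both properties are unchanged by completion. The top local cohomology module is always generated by the image of $F$, so Cohen--Macaulay rings are $F$-full. So are $F$-pure rings, by \cite[Thm.\ 1.1]{Ma14} and \cite[Lem.\ 2.1]{MQ18}.

\begin{theorem}[{\cite[Prop.\ 3.3, Cor.\ 3.5, Thm.\ 3.8, Prop.\ 4.10, Thm.\ B, Thm.\ 5.10]{DM24}}]\label{thm:facts}
The following hold for Noetherian rings.
\begin{enumerate}
\item $F$-injective rings are reduced. $F$-injectivity passes to localizations and descends along faithfully flat homomorphisms.
\item If $B$ is geometrically $F$-injective over $k$, then $B\otimes_kk'$ is $F$-injective for every finitely generated field extension $k'/k$.
\item A ring essentially of finite type over a complete local ring has open $F$-injective locus.
\item A nonnegatively graded ring whose degree zero part is a field is $F$-injective if its localization at the irrelevant ideal is.
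\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:linear}
Let $(B,\fn)$ be a local ring that is geometrically $F$-injective over a field $k$. Then the map $H^i_\fn(B)\otimes_kF_*k\to H^i_\fn(B)$ given by $\eta\otimes c\mapsto cF(\eta)$ is injective for all $i$.
\end{lemma}

\begin{proof}
Suppose that $\sum_j c_jF(\eta_j)=0$, and let $k'$ be generated over $k$ by the $c_j^{1/p}$. Frobenius kills the element $\sum_j\eta_j\otimes c_j^{1/p}$ of $H^i_\fn(B)\otimes_kk'=H^i_\fn(B\otimes_kk')$. This element is therefore zero. Now identify $F_*k$ with $k^{1/p}$.
\end{proof}

\subsection{Liftable complexes}

\begin{definition}
Let $(R,\fm,k)$ be a local ring. A bounded complex $C$ of flat $R$-modules is \textsl{liftable} if $H^i(C/\fm^rC)\to H^i(C/\fm C)$ is surjective for all $i$ and all $r\ge1$.
\end{definition}

A flat local homomorphism $R\to(S,\fn)$ is fiber-full exactly when the \v{C}ech complex of $S$ on generators of $\fn$ is liftable over $R$. We call an $R$-module \textsl{$\fm$-torsion} if each of its elements is killed by a power of $\fm$. Part $(i)$ of the next lemma is a standard argument from the theory of cohomology and base change; compare \cite{KK20}.

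\begin{lemma}\label{lem:liftable}
Let $C$ be a liftable complex over $(R,\fm,k)$.
\begin{enumerate}
\item Each functor $H^i(C\otimes_R-)$ is exact on $\fm$-torsion modules.
\item Let $C'\to C$ be a map from a bounded complex of flat modules such that $H^i(C'/\fm C')\to H^i(C/\fm C)$ is injective for all $i$. Then $C'$ is liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$ of finite length killed by $\fm^r$, consider the natural map
\[
H^i(C/\fm^rC)\otimes_RM\longrightarrow H^i(C\otimes_RM).
\]
It is surjective for $M=k$. Its source is right exact and its target is half exact in $M$, so it is surjective for all such $M$ by induction on length. Hence $H^i(C\otimes_R-)$ preserves surjections of modules of finite length. Since this holds for every $i$, all connecting maps vanish. Passing to filtered colimits gives $(i)$.

For $(ii)$, let $0\to k\to M\to M''\to0$ be an exact sequence of modules of finite length. The connecting map $H^i(C'\otimes M'')\to H^{i+1}(C'\otimes k)$ becomes zero in $H^{i+1}(C\otimes k)$ by $(i)$, so it is zero. Thus $H^i(C'\otimes M)\to H^i(C'\otimes M'')$ is surjective. The map $R/\fm^r\to k$ is a composition of surjections of this kind.
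\end{proof}

\begin{lemma}\label{lem:basechange}
If a flat local homomorphism $\varphi\colon(R,\fm,k)\to(S,\fn,l)$ is fiber-full and has geometrically $F$-injective closed fiber, then so does every base change of $\varphi$.
\end{lemma}

\begin{proof}
Let $(R',\fm',k')\to S'=(S\otimes_RR')_\fq$ be a base change, and put $B=S/\fm S$. The extension $k'/k$ is finitely generated, so the closed fiber $(B\otimes_kk')_\fq$ is geometrically $F$-injective by Theorem \ref{thm:facts}. The ring $l\otimes_kk'$ is Cohen--Macaulay \cite[Rem.\ on p.\ 182]{Mat89}. Let $d$ be the dimension of $(l\otimes_kk')_\fq$.

For an $R'$-module $M$ of finite length, put
\[
U^i(M)=H^i_{\fn S'}(S'\otimes_{R'}M)=H^i_\fn(S\otimes_RM)_\fq.
\]
This functor is exact by Lemma \ref{lem:liftable}$(i)$. The module $U^i(k')=(H^i_\fn(B)\otimes_kk')_\fq$ is a filtered union of iterated extensions of copies of $(l\otimes_kk')_\fq$. By induction on length, $H^j_\fq(U^i(M))=0$ for all $j\ne d$ and all $M$. The composite functor spectral sequence now gives
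\[
H^{i+d}_\fq(S'\otimes_{R'}M)\simeq H^d_\fq\bigl(U^i(M)\bigr),
\]
and the right side is exact in $M$. Apply this to $R'/\fm'^r\to k'$.
\end{proof}

\section{Ascent under fiber-full homomorphisms}

We prove in \S\ref{ss:suff} that condition $(i)$ of Theorem \ref{thm:A} is sufficient, using the splitting constructed in \S\ref{ss:split}. We prove in \S\ref{ss:nec} that it is necessary.

\subsection{A K\"unneth formula}\label{ss:split}
We say that a complex $C$ over $(R,\fm)$ is \textsl{supported at $\fm$} if $C_a$ is acyclic for every $a\in\fm$.

\begin{proposition}\label{prop:split}
Let $C$ be a liftable complex over $(R,\fm,k)$ that is supported at $\fm$.
\begin{enumerate}
\item There are free $R$-modules $P^a$ and isomorphisms
\[
H^i(C\otimes_RM)\simeq\bigoplus_{a+b=i}P^a\otimes_RH^b_\fm(M)
\]
that are natural in the $R$-module $M$.
\item Let $\Phi\colon C'\to C$ be a map from a bounded complex of flat modules supported at $\fm$. If $H^i(C'/\fm C')\to H^i(C/\fm C)$ is injective for all $i$, then $H^i(C')\to H^i(C)$ is injective for all $i$.
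\end{enumerate}
\end{proposition}

\begin{proof}
Every class in $H^a(C/\fm C)$ is represented by a compatible system of cocycles $z_r\in C^a/\fm^rC^a$. Indeed, given $z_r$, its class lifts to the class of a cocycle modulo $\fm^{r+1}$ by Lemma \ref{lem:liftable}$(i)$. After subtracting a coboundary, this cocycle reduces to $z_r$ itself.

Choose a $k$-basis of each $H^a(C/\fm C)$, and choose such a system $(z_r(e))_r$ for each basis element $e$. Let $P^a$ be the free $R$-module on this basis, and regard $P=\bigoplus_aP^a[-a]$ as a complex with zero differential. For an $\fm$-torsion module $N$, define
\[
\theta_N\colon P\otimes_RN\longrightarrow C\otimes_RN,\qquad e\otimes n\longmapsto z_r(e)\otimes n\quad\text{if }\fm^rn=0.
\]
This is a map of complexes, natural in $N$, and it is a quasi-isomorphism for $N=k$. Both sides are exact in $N$ and commute with filtered colimits. Hence $\theta_N$ is a quasi-isomorphism for every $\fm$-torsion module $N$. Since $P$ and $C$ are bounded, the same holds when $N$ is a bounded below complex of $\fm$-torsion modules.

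Let $M\to I$ be an injective resolution, and put $N=\Gamma_\fm(I)$. Each term of $I/N$ is a direct sum of injective hulls $E(R/\fp)$ with $\fp\neq\fm$. For such $\fp$, the complex $C_\fp$ is a bounded acyclic complex of flat modules, so $C\otimes_RE(R/\fp)$ is acyclic. We obtain quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
P\otimes_RN\longrightarrow C\otimes_RN\longrightarrow C\otimes_RI\longleftarrow C\otimes_RM.
\end{equation}
Taking cohomology proves $(i)$.

For $(ii)$, the complex $C'$ is liftable by Lemma \ref{lem:liftable}$(ii)$. Make the above choices for $C'$ first, obtaining $P'$ and $\theta'$. The images under $\Phi$ of the chosen systems are compatible systems of cocycles of $C$, and their classes modulo $\fm$ are linearly independent. We may therefore include them among the choices made for $C$. Then $P'$ is a direct summand of $P$, and $\theta_N$ restricts to $(\Phi\otimes1)\circ\theta'_N$. By \eqref{eq:zigzag} with $M=R$, the map $H^i(\Phi)$ is identified with the split injection $H^i(P'\otimes N)\to H^i(P\otimes N)$.
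\end{proof}

\subsection{Sufficiency}\label{ss:suff}

\begin{theorem}\label{thm:ascent}
Let $(R,\fm,k)\to(S,\fn)$ be a fiber-full flat local homomorphism whose closed fiber $B$ is geometrically $F$-injective over $k$. If $R$ is $F$-injective, then so is $S$.
\end{theorem}

\begin{proof}
Let $C$ be the \v{C}ech complex of $S$ on generators of $\fn$. It is liftable and supported at $\fm$. The Frobenius action on $C$ is the composition
\[
C\longrightarrow C'\coloneqq C\otimes_RF_*R\overset{\Phi}{\longrightarrow}C,\qquad\Phi(c\otimes a)=aF(c).
\]
By Proposition \ref{prop:split}$(i)$, the first map induces on cohomology a direct sum of maps $P^a\otimes_RH^b_\fm(R)\to P^a\otimes_RH^b_\fm(F_*R)$. These are injective because $R$ is $F$-injective and $P^a$ is free.

Now regard $C'$ as a complex of $R$-modules through the right tensor factor, so that $\Phi$ is $R$-linear. As the base change of $C$ along Frobenius, $C'$ is a bounded complex of flat modules supported at $\fm$. We have $C'/\fm C'=(C/\fm C)\otimes_kF_*k$. The map that $\Phi$ induces on cohomology modulo $\fm$ is thus the injective map of Lemma \ref{lem:linear}. By Proposition \ref{prop:split}$(ii)$, every $H^i(\Phi)$ is injective. Hence $F$ is injective on $H^i(C)=H^i_\fn(S)$.
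\end{proof}

\subsection{Necessity}\label{ss:nec}
Condition $(iii)$ of Theorem \ref{thm:A} makes sense for any flat local homomorphism. It is inherited by base changes, since a base change of a base change is again a base change. We first treat discrete valuation rings, where a single curve singularity detects any failure of fiber-fullness.

\begin{proposition}\label{prop:dvr}
Let $(D,sD,\kappa)$ be a discrete valuation ring, and let $D\to(S,\fn)$ be a flat local homomorphism satisfying condition $(iii)$ of Theorem \ref{thm:A}. Then $D\to S$ is fiber-full.
\end{proposition}

\begin{proof}
Put $B=S/sS$, and let $W^i$ be the image of $H^i_\fn(S)\to H^i_\fn(B)$. It is an $F$-stable $B$-submodule. It suffices to show that $W^i=0$ for all $i$. Indeed, $s$ then acts surjectively on every $H^i_\fn(S)$. The connecting maps identify $H^i_\fn(S/s^rS)\to H^i_\fn(B)$ with multiplication by $s^{r-1}$ from the $s^r$-torsion of $H^{i+1}_\fn(S)$ to its $s$-torsion, and this map is surjective.

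The base change $D[t]_{(s)}\to S[t]_{\fn S[t]}$ replaces $W^i$ by a faithfully flat extension of it. We may therefore assume that $\kappa$ contains an element $t$ that is not a $p$-th power. Put $L=\kappa(t^{1/p})$ and
\[
R'=\bigl\{(a,f)\in D\times L[x]_{(x)}\bigm| f(0)=\bar a\bigr\},
\]
where $\bar a$ is the image of $a$ in $\kappa$. This is a one-dimensional local ring with residue field $\kappa$. It is a $D$-algebra via $a\mapsto(a,\bar a)$, and it is a localization of a finite $D[x]$-algebra, where $x$ stands for $(0,x)$. The map $(a,f)\mapsto f(0)-\bar a$ gives an exact sequence
\begin{equation}\label{eq:curve}
0\longrightarrow R'\longrightarrow D\times L[x]_{(x)}\longrightarrow L\longrightarrow0
\end{equation}
compatible with Frobenius. Thus $H^0_{\fm'}(R')=0$, and $H^1_{\fm'}(R')$ is an extension of $H^1_{(s)}(D)\oplus H^1_{(x)}(L[x])$ by $L$. It follows that $R'$ is $F$-injective.

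Let $S'=S\otimes_DR'$. The only prime $\fq$ of $S'$ over $\fn$ and $\fm'$ is maximal, and it is the radical of $(\fn,x)$. By hypothesis, $F$ is injective on every $H^i_\fq(S')$. Tensoring \eqref{eq:curve} with the flat $D$-algebra $S$ and taking local cohomology gives an exact sequence
\[
H^i_\fn(S)\oplus\bigl(H^{i-1}_\fn(B)\otimes_\kappa H^1_{(x)}(L[x])\bigr)\longrightarrow H^i_\fn(B)\otimes_\kappa L\longrightarrow H^{i+1}_\fq(S').
\]
The second summand on the left is $x$-divisible, so it maps to zero in the middle term, which is killed by $x$. Hence
\[
\bigl(H^i_\fn(B)\otimes_\kappa L\bigr)\big/(W^i\otimes1)
\]
embeds in $H^{i+1}_\fq(S')$, compatibly with Frobenius. If $0\ne\eta\in W^i$, then $\eta\otimes t^{1/p}$ is nonzero in this quotient, whereas $F(\eta\otimes t^{1/p})=tF(\eta)\otimes1$ lies in $W^i\otimes1$. This is a contradiction.
\end{proof}

To pass to a general base we use two theorems of Rees; see \cite[\S\S9.1, 9.2, 10.2]{SH06}. Let $(R,\fm)$ be a local ring of positive dimension with reduced completion.
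\begin{itemize}
\item For every $r$, there is $r'\ge r$ such that the integral closure $\overline{\fm^{r'}}$ lies in $\fm^r$.
\item The ideal $\overline{\fm^r}$ is the intersection of the contractions of the ideals $\fm^rD$, where $D$ runs over the Rees valuation rings of $\fm$. These are discrete valuation rings, essentially of finite type over $R$, with $0\ne\fm D\ne D$.
\end{itemize}

\begin{lemma}\label{lem:valuative}
Let $(R,\fm)$ be a local ring of positive dimension with reduced completion, and let $C$ be a bounded complex of flat $R$-modules. If $C\otimes_RD$ is liftable over $D$ for every Rees valuation ring $D$ of $\fm$, then $C$ is liftable.
\end{lemma}

\begin{proof}
Fix $r$, choose $r'$ as above, and put $A=R/\fm^{r'}$. Since $A$ is Artinian, the terms of $C\otimes_RA$ are free, and any lift of a basis modulo $\fm$ is a basis. In each degree, choose elements $c$ of $C\otimes_RA$ such that the elements $dc$ reduce to a basis of the coboundaries of $C/\fm C$. The elements $c$ and $dc$ together form part of a basis, and they span an acyclic subcomplex. The quotient $Q$ is a bounded complex of free $A$-modules, quasi-isomorphic to $C\otimes_RA$, whose differential vanishes modulo $\fm$.

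Let $D$ be a Rees valuation ring with residue field $\kappa$, and put $A'=D/\fm^{r'}D$. By hypothesis, the cocycles in $Q^i\otimes_AA'$ surject onto $H^i(Q\otimes_A\kappa)=Q^i\otimes_A\kappa$. The maximal ideal of $A'$ is nilpotent, so they generate $Q^i\otimes_AA'$. The entries of the differential of $Q$ therefore vanish in $A'$. As this holds for every $D$, they lie in $\overline{\fm^{r'}}A\subseteq\fm^rA$. Hence $Q/\fm^rQ$ has zero differential, and $H^i(C/\fm^rC)\to H^i(C/\fm C)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication $(i)\Rightarrow(ii)$ follows from Lemma \ref{lem:basechange} and Theorem \ref{thm:ascent}, and $(ii)\Rightarrow(iii)$ is trivial.

Assume $(iii)$. Taking $R'$ to be a finite purely inseparable extension of $k$ shows that $B=S/\fm S$ is geometrically $F$-injective. The ring $\widehat R$ is $F$-injective, hence reduced. If $\dim R=0$, then $R$ is a field and $\varphi$ is trivially fiber-full. Otherwise, let $C$ be the \v{C}ech complex of $S$ on generators of $\fn$. By Lemma \ref{lem:valuative}, it suffices to show that $C\otimes_RD$ is liftable for each Rees valuation ring $(D,sD,\kappa)$ of $\fm$.

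Let $l=S/\fn$. Let $\fq_1,\dots,\fq_h$ be the primes of $S\otimes_RD$ that correspond to the minimal primes of $l\otimes_k\kappa$, and put $S_j=(S\otimes_RD)_{\fq_j}$. Each $D\to S_j$ is a base change of $\varphi$, so it is fiber-full by Proposition \ref{prop:dvr}. Since $\fm D\ne0$, the ideal $\fn S_j$ is primary to the maximal ideal. Hence $C\otimes_SS_j$ is liftable over $D$.

Modulo $s$, the map $C\otimes_RD\to\bigoplus_jC\otimes_SS_j$ induces on cohomology the localization map
\[
H^i_\fn(B)\otimes_k\kappa\longrightarrow\bigoplus_j\bigl(H^i_\fn(B)\otimes_k\kappa\bigr)_{\fq_j}.
\]
Its source is a filtered union of iterated extensions of copies of the Cohen--Macaulay ring $l\otimes_k\kappa$. All associated primes of the source are therefore among the $\fq_j$, and the map is injective. Lemma \ref{lem:liftable}$(ii)$ now shows that $C\otimes_RD$ is liftable.
\end{proof}

\section{\emph{F}-full fibers and openness of \emph{F}-injective loci}

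We now deduce Theorem \ref{thm:B}. The link between $F$-fullness and the lifting of local cohomology is known \cite{MSS17,DDM21,KK20}, and we recall the short argument.

\begin{lemma}\label{lem:full}
A flat local homomorphism $(R,\fm)\to(S,\fn)$ with $F$-full closed fiber $B$ is fiber-full.
\end{lemma}

\begin{proof}
If $p^e\ge r$, then $F^e\colon B\to B$ factors through the projection $S/\fm^rS\to B$. The image of $H^i_\fn(S/\fm^rS)\to H^i_\fn(B)$ is thus a submodule containing the image of $F^e$. By $F$-fullness and induction on $e$, the image of $F^e$ generates $H^i_\fn(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Case $(i)$ follows from Lemma \ref{lem:full} and Theorem \ref{thm:ascent}. We show that $B$ is $F$-full in the other cases. The ring $\widehat B$ is reduced by Theorem \ref{thm:facts}$(i)$. So $B$ is Cohen--Macaulay if $\dim B\le1$, or if $\widehat B$ is normal and $\dim B\le2$.

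Suppose from now on that $[l:k]<\infty$. Let $N\subseteq H^i_\fn(B)$ be an $F$-stable submodule of finite length. By Lemma \ref{lem:linear}, the map $N\otimes_kF_*k\to N$ is an injection of vector spaces of the same finite dimension. Hence $F(N)$ generates $N$.

If $\widehat B$ is normal of dimension three, then it is a domain that is Cohen--Macaulay on the punctured spectrum. By local duality, $H^i_\fn(B)$ has finite length for $i<3$. Thus $B$ is $F$-full.

If $\dim B=2$, only $H^1_\fn(B)$ needs attention. Let $\fa$ and $\fb$ be the intersections of the minimal primes of $\widehat B$ of dimensions two and one, respectively. (If there are none of dimension one, then $\fb=\widehat B$.) In the exact sequence
\[
0\longrightarrow\widehat B\longrightarrow\widehat B/\fa\times\widehat B/\fb\longrightarrow\widehat B/(\fa+\fb)\longrightarrow0,
\]
the last term has finite length. So does $H^1_\fn(\widehat B/\fa)$, because $\widehat B/\fa$ is equidimensional and is Cohen--Macaulay on the punctured spectrum. Therefore $H^1_\fn(B)\to H^1_\fn(\widehat B/\fb)$ is surjective, with an $F$-stable kernel of finite length. The kernel is generated by its image under $F$, and so is the top local cohomology module $H^1_\fn(\widehat B/\fb)$. Hence the same is true of $H^1_\fn(B)$.
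\end{proof}

The next result is \cite[Thm.\ B]{DM24} with ``Cohen--Macaulay'' weakened to ``$F$-full.'' The reduction to the complete case is the one used there.

\begin{corollary}\label{cor:open}
Let $A$ be a local ring whose formal fibers are $F$-full and geometrically $F$-injective. Then every $A$-algebra $R$ essentially of finite type has open $F$-injective locus.
\end{corollary}

\begin{proof}
Each map of local rings induced by $R\to R\otimes_A\widehat A$ is a base change of a map of local rings induced by $A\to\widehat A$. By Lemmas \ref{lem:full} and \ref{lem:basechange}, it is fiber-full with geometrically $F$-injective closed fiber. By Theorems \ref{thm:ascent} and \ref{thm:facts}$(i)$, the $F$-injective locus of $R\otimes_A\widehat A$ is the inverse image of that of $R$. The former is open by Theorem \ref{thm:facts}$(iii)$. Openness descends along quasi-compact faithfully flat morphisms \cite[Cor.\ 2.3.12]{EGA}.
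\end{proof}

\section{Failure of ascent}

In this section $k$ is algebraically closed of characteristic $p$, and we prove Theorem \ref{thm:C}. In every example, the class killed by Frobenius comes from the following lemma.

\begin{lemma}\label{lem:mechanism}
Let $D$ be a discrete valuation ring with uniformizer $\pi$. Let $M$ be a free $D$-module with basis $e_0,\dots,e_{p-1}$, and let $M_i$ be the span of the $e_j$ with $j\le i$. Suppose that $M$ has a Frobenius action $F$ and a $D$-linear automorphism $\sigma$ commuting with $F$, such that $\sigma e_0=e_0$ and
\[
(\sigma-1)e_i\in i\pi^2e_{i-1}+M_{i-2}\quad(i\ge1),\qquad F(e_i)\in\pi^{2(p-1)i}De_i+M_{i-1}\quad(i\ge0).
\]
Then $F$ is not injective on $H^1_{(\pi)}\bigl(M/(\sigma-1)M\bigr)$.
\end{lemma}

\begin{proof}
The submodule $(\sigma-1)M$ lies in $M_{p-2}$, and the quotient is torsion. Hence
\[
H^1_{(\pi)}\bigl(M/(\sigma-1)M\bigr)=H^1_{(\pi)}(M/M_{p-2})=\bigl(\Frac(D)/D\bigr)e_{p-1}.
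\]
Frobenius sends the nonzero element $\pi^{-1}e_{p-1}$ to a multiple of $\pi^{2(p-1)^2-p}e_{p-1}$. This is zero, since $2(p-1)^2-p=(2p-1)(p-2)\ge0$.
\end{proof}

\subsection{Examples of dimensions three and four}
Let $T=k[w,\lambda]$, and let $\sigma$ be the automorphism of order $p$ with $\sigma(w)=w$ and $\sigma(\lambda)=\lambda+w^2$. It fixes
\[
s=w^p-w\qquad\text{and}\qquad t=\lambda^p-w^{2p-2}\lambda.
\]
The ring $T$ is free over $A=k[s,t]$, with basis $w^a\lambda^b$ for $0\le a,b<p$. For a Noetherian $A$-algebra $\Lambda$, put $T_\Lambda=T\otimes_A\Lambda$ and
\[
\Gamma_\Lambda=\bigl\{f\in T_\Lambda[x,y]\bigm| f(z,0)=\sigma f(0,z)\text{ in }T_\Lambda[z],\ f(0,0)\in\Lambda\bigr\},
\]
where $\sigma$ acts on coefficients. This ring is graded by the degree in $x,y$. Its degree zero part is $\Lambda$. Its part of degree $n>0$ is the direct sum of $\{\sigma(c)x^n+cy^n\mid c\in T_\Lambda\}$ and the modules $T_\Lambda x^ay^{n-a}$ for $0<a<n$. It follows that $\Gamma\coloneqq\Gamma_A$ is free over $A$ and that $\Gamma_\Lambda=\Gamma\otimes_A\Lambda$.

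The ring $T_\Lambda[x,y]$ is finite over the subring $\Lambda[x+y,xy]$ of $\Gamma_\Lambda$. Thus $\Gamma$ is a four-dimensional domain of finite type over $k$, and the ideal $(\Gamma_\Lambda)_+$ of elements of positive degree has the same radical as $(x+y,xy)$. We write $H^i_+$ for local cohomology with this support.

\begin{lemma}\label{lem:gammacoh}
We have $H^i_+(\Gamma_\Lambda)=0$ for $i\ne1,2$, and $H^1_+(\Gamma_\Lambda)\simeq T_\Lambda^\sigma/\Lambda$. There is an exact sequence of graded $\Lambda$-modules
\[
0\to\frac{T_\Lambda}{(\sigma-1)T_\Lambda}\oplus z^{-1}T_\Lambda[z^{-1}]\to H^2_+(\Gamma_\Lambda)\to H^2_{(x,y)}\bigl(T_\Lambda[x,y]\bigr)\to0.
\]
All of these maps are compatible with Frobenius.
\end{lemma}

\begin{proof}
Define $\delta\colon T_\Lambda[x,y]\to T_\Lambda[z^{\pm1}]$ by $\delta(f)=\sigma f(0,z)-f(z,0)$. This map commutes with Frobenius. It is $\Lambda[x+y,xy]$-linear if $x+y$ acts on the target as $z$ and $xy$ acts as zero. In positive degrees, it is surjective with kernel $\Gamma_\Lambda$. We therefore obtain a short exact sequence of sheaves on the complement $U$ of $V(x+y,xy)$ in $\Spec\Lambda[x+y,xy]$. Its cohomology sequence is
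\[
0\to H^0(U,\Gamma_\Lambda)\to T_\Lambda[x,y]\overset{\delta}{\to}T_\Lambda[z^{\pm1}]\to H^2_+(\Gamma_\Lambda)\to H^2_{(x,y)}\bigl(T_\Lambda[x,y]\bigr)\to0.
\]
In degree zero, $\delta$ is $\sigma-1$. The lemma follows, since $H^0_+(\Gamma_\Lambda)$ and $H^1_+(\Gamma_\Lambda)$ are the kernel and cokernel of $\Gamma_\Lambda\to H^0(U,\Gamma_\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:gammafibers}
Every fiber of the flat homomorphism $k[s]\to\Gamma$ is geometrically $F$-injective.
\end{proposition}

\begin{proof}
By descent, it suffices to show that $\Gamma_\Lambda$ is $F$-injective when $\Lambda=k'[t]$, where $k'\supseteq k$ is algebraically closed and $s$ maps to an element $c\in k'$. In this case
\[
T_\Lambda=\prod_{\omega^p-\omega=c}T_\omega,\qquad T_\omega=k'[\lambda],
\]
and on $T_\omega$ we have $t=\lambda^p-\omega^{2p-2}\lambda$ and $\sigma(\lambda)=\lambda+\omega^2$. If $\omega=0$, then $\sigma$ is the identity on $T_\omega$. If $\omega\neq0$, then $T_\omega$ is an \'etale Galois cover of $\Lambda$ with group $\langle\sigma\rangle$. Then $T_\omega^\sigma=\Lambda$, and the trace gives an isomorphism $T_\omega/(\sigma-1)T_\omega\simeq\Lambda$ compatible with Frobenius. At least one root $\omega_1$ is nonzero, and so
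\[
T_\Lambda^\sigma/\Lambda\simeq\prod_{\omega\ne\omega_1}T_\omega^\sigma.
\]
Thus $T_\Lambda$, $T_\Lambda^\sigma/\Lambda$, and $T_\Lambda/(\sigma-1)T_\Lambda$ are all isomorphic, with their Frobenius actions, to regular finite flat $\Lambda$-algebras.

Call a torsion-free $\Lambda$-module $N$ with a Frobenius action \textsl{good} if $F$ is injective on $H^1_\fa(N)$ for every maximal ideal $\fa\subseteq\Lambda$. Regular finite flat $\Lambda$-algebras are good, and extensions of good modules are good. The modules $z^{-1}T_\Lambda[z^{-1}]$ and $H^2_{(x,y)}(T_\Lambda[x,y])$ are also good. Indeed, each is a direct sum of copies of $T_\Lambda$ indexed by monomials $\mu$, with $F(b\mu)=b^p\mu^p$.

By Lemma \ref{lem:gammacoh}, every $H^i_+(\Gamma_\Lambda)$ is good. By \eqref{eq:onemore}, $\Gamma_\Lambda$ is $F$-injective at every maximal ideal $\fa+(\Gamma_\Lambda)_+$. The non-$F$-injective locus is closed by Theorem \ref{thm:facts}$(iii)$. It is stable under the action of $k'^\times$ given by the grading, so it is defined by a homogeneous ideal. If it were nonempty, it would contain one of these maximal ideals.
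\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}$(i)$ and $(ii)$]
Let $\fq=(s)+\Gamma_+$. Since $\Gamma/\fq=k[t]$, the ring $\Gamma_\fq$ has dimension three. Take $\Lambda=A_{(s)}$. By \eqref{eq:onemore} and Lemma \ref{lem:gammacoh}, we have $H^3_\fq(\Gamma_\fq)=H^1_{(s)}(H^2_+(\Gamma_\Lambda))$, and the degree zero part of this module is
\[
H^1_{(s)}\bigl(T_\Lambda/(\sigma-1)T_\Lambda\bigr).
\]
As $s=\prod_{c\in\FF_p}(w-c)$, this is a direct sum of $F$-stable submodules indexed by $c\in\FF_p$. The summand for $c=0$ is $H^1_{(w)}(M/(\sigma-1)M)$, where $D=k[w,t]_{(w)}$ and $M=T\otimes_{k[w,t]}D$. The basis $e_i=\lambda^i$ of $M$ satisfies
\[
\sigma(e_i)=(\lambda+w^2)^i\qquad\text{and}\qquad F(e_i)=(w^{2p-2}\lambda+t)^i.
\]
By Lemma \ref{lem:mechanism}, $\Gamma_\fq$ is not $F$-injective. Together with Proposition \ref{prop:gammafibers}, this proves $(i)$.

For $(ii)$, localize $\Gamma$ at the maximal ideal $(s,t)+\Gamma_+$. The resulting ring has $\Gamma_\fq$ as a localization, so it is not $F$-injective.
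\end{proof}

\subsection{A family of Artin--Schreier curves}
For the normal examples, we realize the module of Lemma \ref{lem:mechanism} as the cohomology of a family of regular curves. Put $K=k(t)$ and $D=K[s]_{(s)}$. For a $D$-scheme $V$, we write $V_0$ for the closed fiber and $V_{\bar\eta}$ for the geometric generic fiber. Fix an ordinary elliptic curve $E$ over $k$ with origin $o$.

\begin{proposition}\label{prop:curve}
There is a flat projective family of curves $V\to\Spec D$, with a $D$-automorphism $\sigma$ of order $p$, that has the following properties.
\begin{enumerate}
\item $V_0$ is regular, $V_{\bar\eta}$ is smooth, and $\sigma$ is the identity on $V_0$.
\item We have $H^0(V,\cO_V)=D$, and $M=H^1(V,\cO_V)$ satisfies the hypotheses of Lemma \ref{lem:mechanism} with $\pi=s$. Both modules commute with base change.
\item Frobenius is injective on $H^1(V_0,\cO)$ and bijective on $H^1(V_{\bar\eta},\cO)$.
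\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=E\smallsetminus\{o\}$. Let $U'$ be an affine neighborhood of $o$ on which the ideal of $o$ has a generator $x$. We compute cohomology with the cover $\{U,U'\}$. The class $\xi$ of $1/x$ spans $H^1(E,\cO_E)$. Since $E$ is ordinary, $F(\xi)=a\xi$ with $a\in k^\times$. Hence there is $u\in\cO(U)$ such that $u-x^{-p}+ax^{-1}$ is regular on $U'$.

Put $g=s^2$. Adjoin to the function field of $E_D$ a root $Y$ of
\[
Y^p-g^{p-1}Y=t+u,
\]
and let $\sigma(Y)=Y+g$. The element $Y'=Y-1/x$ satisfies
\begin{equation}\label{eq:Yprime}
x(Y'^p-g^{p-1}Y')=h,\qquad h\coloneqq x(t+u-x^{-p})+g^{p-1}.
\end{equation}
The function $h$ is regular on $U'_D$, and its value $g^{p-1}-a$ along $o$ is a unit of $D$. Let $\cA$ be the locally free $\cO_{E_D}$-module with bases
\[
1,Y,\dots,Y^{p-1}\ \text{ over }U_D,\qquad 1,xY',\dots,xY'^{p-1}\ \text{ over }U'_D.
\]
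By \eqref{eq:Yprime}, $\cA$ is a sheaf of algebras. It is preserved by $\sigma$, which is the identity modulo $s$. Let $V$ be its relative spectrum.

Over $U$, the curve $V_0$ is given by $t=Y^p-u$. It is thus the spectrum of a localization of the regular ring $\cO(U)[Y]$. The curve $V_{\bar\eta}$ is \'etale over $U$. Near $o$, where $h$ is invertible, put $Z=1/Y'$. Equation \eqref{eq:Yprime} gives
\[
xY'^i=hZ^{p-i}+g^{p-1}xZ^{p-1-i}\qquad(0\le i\le p-1).
\]
The case $i=p-1$ shows that $Z$ is a section of $\cA$, and then the other cases show that $Z$ generates $\cA$ near $o$. The case $i=0$ is an equation of degree $p$ for $Z$ that is Eisenstein at $o$ on both fibers. This proves $(i)$.

Filter $\cA$ by the subsheaves $\cA_i$ of polynomials of degree at most $i$ in $Y$. Then $\cA_0=\cO_{E_D}$. For $i\geq1$, the leading coefficient identifies $\cA_i/\cA_{i-1}$ with the ideal $\cO_{E_D}(-o)$. This ideal has $H^0=0$, and its $H^1$ maps isomorphically onto $H^1(E_D,\cO)=D\xi$. Consequently $H^0(V,\cO_V)=D$, and $M$ is free on the classes $e_i$ of $Y^i/x$, with $M_i=H^1(E_D,\cA_i)$. The same computation applies after any base change. Comparing leading coefficients in $\sigma(Y^i)=(Y+g)^i$ and $Y^{ip}=(g^{p-1}Y+t+u)^i$, we find that $\sigma e_0=e_0$ and
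\[
(\sigma-1)e_i\in ige_{i-1}+M_{i-2}\quad(i\ge1),\qquad F(e_i)\in ag^{(p-1)i}e_i+M_{i-1}.
\]
This proves $(ii)$. It also shows that $F$ is bijective on $H^1(V_{\bar\eta},\cO)$.

On $V_0$, the element $F(e_i)$ is the class of $(t+u)^i/x^p$. Each $u^j/x^p$ has its class in $k\xi$. Hence $F(e_i)=P_i(t)e_0$, where $P_i\in k[t]$ has degree $i$ and leading coefficient $a$. The polynomials $P_0,\dots,P_{p-1}$ are linearly independent over $K^p=k(t^p)$. Therefore $F(\sum_i c_ie_i)=\sum_i c_i^pP_i(t)e_0$ vanishes only if all $c_i\in K$ vanish.
\end{proof}

\subsection{Normal examples}
We will take a cone over a family of surfaces. The use of a high Veronese subring in the next lemma is standard; compare \cite{DPS26}.

\begin{lemma}\label{lem:cone}
Let $X$ be a regular connected projective surface over an $F$-finite field, such that Frobenius is injective on $H^1(X,\cO_X)$ and $H^2(X,\cO_X)$. Let $\cL$ be an ample invertible sheaf. Then $\bigoplus_{n\ge0}H^0(X,\cL^{mn})$ is normal and $F$-injective for all $m\gg0$.
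\end{lemma}

\begin{proof}
The ring is normal because $X$ is. Its local cohomology at the irrelevant ideal vanishes in degrees zero and one, and in degree $i+1\ge2$ it is $\bigoplus_{n\in\ZZ}H^i(X,\cL^{mn})$. The sheaf $\cB=F_*\cO_X/\cO_X$ is locally free, since $X$ is regular. By Serre vanishing and duality, for $m\gg0$ and all $n>0$ the groups
\[
H^1(X,\cL^{mn}),\quad H^2(X,\cL^{mn}),\quad H^1(X,\cL^{-mn}),\quad H^1(X,\cB\otimes\cL^{-mn})
\]
vanish. The vanishing of the last one shows that Frobenius is injective on $H^2(X,\cL^{-mn})$. It is injective on the parts with $n=0$ by hypothesis. Now apply Theorem \ref{thm:facts}$(iv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}$(iii)$ and $(iv)$]
Let $V$ be as in Proposition \ref{prop:curve}. Let $G=\langle\sigma\rangle$ act on $E$ through translation by a point of order $p$. The diagonal action on $V\times_kE$ is free, so the quotient map
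\[
\rho\colon V\times_kE\longrightarrow X\coloneqq(V\times_kE)/G
\]
is an \'etale $G$-torsor. The scheme $X$ is flat and projective over $D$, its formation commutes with base change, and $H^0(X,\cO_X)=D$. We examine its two fibers and its top cohomology.

First, $X_0=V_0\times_k(E/G)$ is a regular surface with $H^0(X_0,\cO)=K$. The elliptic curve $E/G$ is ordinary, so each $H^j(E/G,\cO)$ is spanned by a class fixed by $F$. By the K\"unneth formula and Proposition \ref{prop:curve}$(iii)$, Frobenius is injective on every $H^i(X_0,\cO)$.

Second, $X_{\bar\eta}$ is a smooth connected surface. Frobenius is bijective on every $H^b(V_{\bar\eta}\times_kE,\cO)$. It is therefore bijective on every term of the Hochschild--Serre spectral sequence
\[
H^a\bigl(G,H^b(V_{\bar\eta}\times_kE,\cO)\bigr)\Longrightarrow H^{a+b}(X_{\bar\eta},\cO),
\]
and hence on the abutment.

Third, the trace gives an exact sequence
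\[
\rho_*\cO\xrightarrow{\ \sigma-1\ }\rho_*\cO\longrightarrow\cO_X\longrightarrow0
\]
compatible with Frobenius. The functor $H^2(X,-)$ is right exact on coherent sheaves, since the fibers of $X$ have dimension two. We have $H^2(V\times_kE,\cO)=M\otimes_kH^1(E,\cO_E)$, where $M=H^1(V,\cO_V)$. The second factor is spanned by a class fixed by both $F$ and $G$. It follows that
\begin{equation}\label{eq:H2}
H^2(X,\cO_X)\simeq M/(\sigma-1)M,
\end{equation}
compatibly with Frobenius.

Choose an ample invertible sheaf $\cL$ on $X$. Take $m$ so large that Lemma \ref{lem:cone} applies to both $X_0$ and $X_{\bar\eta}$, and that $H^1(X,\cL^{mn})=0$ for all $n>0$. The ring
\[
\Sigma=\bigoplus_{n\ge0}H^0(X,\cL^{mn})
\]
is flat and of finite type over $D$. Its closed fiber and its geometric generic fiber are the section rings of $X_0$ and $X_{\bar\eta}$, so they are normal and $F$-injective. Let $S$ be the localization of $\Sigma$ at $(s)+\Sigma_+$. It has dimension four and residue field $K$.

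We have $H^4_{\Sigma_+}(\Sigma)=0$, and the degree zero part of $H^3_{\Sigma_+}(\Sigma)$ is $H^2(X,\cO_X)$. By \eqref{eq:onemore} and \eqref{eq:H2}, the top local cohomology module of $S$ contains $H^1_{(s)}(M/(\sigma-1)M)$, compatibly with Frobenius. By Lemma \ref{lem:mechanism}, $S$ is not $F$-injective.

Now regard $S$ as an algebra over $R=k[s]_{(s)}$. Its closed fiber is normal and $F$-injective, and geometrically so because $k$ is perfect. Let $\Omega$ be the perfect closure of $k(s)$. Then $D\otimes_R\Omega=\Omega(t)$ is an algebraic field extension of $\Frac(D)$. By descent from the geometric generic fiber of $\Sigma$, the ring $\Sigma\otimes_R\Omega$ is normal and $F$-injective. By localization and a further descent, the generic fiber of $R\to S$ is geometrically normal and geometrically $F$-injective. In particular, $S$ is a normal domain \cite[Cor.\ to Thm.\ 23.9]{Mat89}. This proves $(iii)$.

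For $(iv)$, write $S=\cO_{\cX,\zeta}$, where $\cX$ is an integral affine scheme of finite type over $k[s]$. The closure of $\zeta$ is a curve in the fiber $\cX_0$ over $s=0$, and $\dim\cX=5$. Call a point of a scheme \textsl{bad} if its local ring is not normal or not $F$-injective. The bad loci of $\cX_0$ and of $\cX\times_{k[s]}\Omega$ are closed by Theorem \ref{thm:facts}$(iii)$. Let $Z_0$ be the first, and let $Z_1$ be the closure in $\cX$ of the image of the second.

The scheme $\cX\times_{k[s]}\Omega$ is homeomorphic to the generic fiber of $\cX$, so the generic points of $Z_1$ are images of bad points. None of them specializes to $\zeta$, because $S\otimes_R\Omega$ has no bad points. Thus $\zeta\notin Z_0\cup Z_1$. Choose a closed point $z$ in the closure of $\zeta$ that lies outside $Z_0\cup Z_1$. The ring $\cO_{\cX,z}$ has dimension five and residue field $k$. As before, both of its fibers over $R$ are geometrically normal and geometrically $F$-injective. It is not $F$-injective, since $S$ is one of its localizations.
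\end{proof}

\begin{remark}
By Theorem \ref{thm:ascent}, none of the homomorphisms in Theorem \ref{thm:C} is fiber-full. The two requirements in Theorem \ref{thm:A}$(i)$ are therefore independent in every characteristic. In the other direction, an inseparable field extension is fiber-full but not geometrically $F$-injective.
\end{remark}

\end{document}
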